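\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathscr C}
\newcommand{\DD}{\mathscr D}
\newcommand{\KK}{\mathscr K}
\newcommand{\PP}{\mathscr P}
\newcommand{\XX}{\mathscr X}
\newcommand{\FOp}{\ensuremath{\mathrm{FO}^{\oplus}}}
\newcommand{\mc}{\mathcal}
\newcommand{\wh}{\widehat}

\title{Unstable graphs of bounded twin-width and merge-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gajarsk\'y, Pilipczuk and Toru\'nczyk showed that monadically stable classes of bounded twin-width are transduction equivalent to sparse ones. We remove the stability assumption: every class of bounded twin-width, and more generally of bounded merge-width, is transduction equivalent to a class of sparse graphs equipped with a forest order. The encoding uses first-order logic with a parity quantifier, and the decoding is first-order. For stable classes both the order and the quantifier disappear, which gives back their theorem and its extension to merge-width. It also follows that graphs of bounded twin-width have CMSO-definable encodings of bounded sparse twin-width.
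\end{abstract}

\section{Introduction}

Many dense graphs are sparse graphs in disguise. The standard way to make this precise uses \emph{transductions}. A transduction copies a structure a fixed number of times, colors it, and redefines its domain and relations by fixed formulas, by default of first-order logic (FO). Two classes are \emph{transduction equivalent} if each can be obtained from the other in this way. If a dense class is equivalent to a sparse one, then a sparse description of its members not only exists, but is also visible to the logic.

\paragraph{Stability.}
Order is the basic obstacle to such a description. A class is \emph{monadically stable} if it does not transduce all ladders (half-graphs), and every class transduced from a class of bounded expansion has this property. For classes of bounded twin-width~\cite{tww1}, Gajarsk\'y, Pilipczuk and Toru\'nczyk proved that there is no other obstacle. Below, \emph{bounded sparse twin-width} means bounded twin-width together with the exclusion of a fixed biclique as a subgraph.

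\begin{theorem}[\cite{GPT}]\label{thm:gpt}
If a graph class of bounded twin-width is monadically stable, then some class of bounded sparse twin-width is transduction equivalent to it.
\end{theorem}

Bounded merge-width~\cite{DT} is a common generalization of bounded twin-width and bounded expansion. Dreier, Gajarsk\'y and Pilipczuk extended Theorem~\ref{thm:gpt} to this setting, and made it algorithmic.

\begin{theorem}[\cite{DGP}]\label{thm:dgp}
If a graph class of bounded merge-width is monadically stable, then some class of bounded expansion is transduction equivalent to it.
\end{theorem}

Both proofs are inductions on the length of the longest ladder, so neither applies to unstable classes.

\paragraph{Unstable classes.}
It is suggested in~\cite{GPT} that a well-behaved unstable graph might decompose into orderless and ordered parts. Sparse graphs with a tree order are natural candidates for such a decomposition~\cite{tows}. Every graph of bounded twin-width can be transduced from a structure of this kind, and the structure can be transduced back if the graph is supplied with a suitable linear order~\cite{perm}. The problem is to do without the linear order. The tree of a contraction sequence is usually not definable in the graph, so one has to find just as much order as the graph itself determines.

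To our knowledge, this has been achieved only in settings based on cliquewidth. Buffi\`ere and Ossona de Mendez~\cite{BO} showed that classes of bounded linear cliquewidth, and classes with bounded covers by such classes, are transduction equivalent to classes of sparse graphs equipped with a disjoint union of chains. For monadic second-order logic (MSO), Boja\'nczyk, Grohe and Pilipczuk~\cite{BGP} obtained definable decompositions for bounded linear cliquewidth. Very recently Siebertz~\cite{Sie} extended this to bounded cliquewidth, by constructing an MSO-definable sparse encoding.

\paragraph{Our results.}
We drop the stability assumption from Theorems~\ref{thm:gpt} and~\ref{thm:dgp}. A \emph{forest-ordered graph} is a graph together with the ancestor order of one of its rooted spanning forests. A class of forest-ordered graphs is \emph{sparse} if the underlying graphs have bounded expansion. By \FOp{} we denote FO with the additional quantifier ``there is an odd number of''.

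\begin{theorem}\label{thm:main}
Let $\CC$ be a class of graphs of bounded twin-width, respectively of bounded merge-width. Then $\CC$ is \FOp-transduction equivalent to a sparse class $\DD$ of forest-ordered graphs of bounded twin-width, respectively of bounded merge-width. The transduction from $\DD$ to $\CC$ is first-order.

If $\CC$ is monadically stable, then both transductions are first-order and the order can be omitted.
\end{theorem}

The last sentence is exactly Theorems~\ref{thm:gpt} and~\ref{thm:dgp}, and we do not use these in the proof. The width of a forest-ordered graph is measured with the order included.

The equivalence holds graph by graph, and only one of the merge-width parameters needs to be bounded. Call a binary relation $F$ \emph{laminar} if the sets $F(v)=\{u\mid F(v,u)\}$ are pairwise nested or disjoint, and \emph{flat} if they are pairwise equal or disjoint. A \emph{$t$-laminar structure} is a set with $t$ laminar relations. These structures take over the role of the $t$-equivalence structures of~\cite{GPT}.

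\begin{theorem}\label{thm:laminar}
Let $\CC$ be a class of graphs of bounded radius-$6$ merge-width. There are $t\in\mathbb N$, an \FOp{} transduction $I$ and an FO transduction $I'$, both domain-preserving, such that for every $G\in\CC$ there is a $t$-laminar structure $\mathbf S\in I(G)$ with $G\in I'(\mathbf S)$.

If $\CC$ has bounded ladder index, then $I$ can be chosen first-order and the relations of $\mathbf S$ flat.
\end{theorem}

In general the parity quantifier cannot be omitted from Theorem~\ref{thm:laminar}; see Section~\ref{sec:discussion}. Since MSO can recover a forest order from the forest, we also obtain an encoding with no order at all. Here CMSO is MSO with modular counting, and counting modulo $2$ suffices.

\begin{corollary}\label{cor:cmso}
For every graph class $\CC$ of bounded merge-width there are a class $\DD$ of bounded expansion, a CMSO transduction $J$ and an MSO transduction $J'$ such that every $G\in\CC$ satisfies $G\in J'(H)$ for some $H\in J(G)\cap\DD$. If $\CC$ has bounded twin-width, then $\DD$ has bounded sparse twin-width. If $\CC$ has bounded cliquewidth, then $\DD$ has bounded treewidth.
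\end{corollary}

So, at the price of counting modulo $2$, the sparse encodings of~\cite{Sie} extend from cliquewidth to twin-width and merge-width. The results of~\cite{BO,Sie} use no counting, and in that respect they are not subsumed by ours.

\paragraph{Structure of the paper.}
Section~\ref{sec:overview} outlines the argument and Section~\ref{sec:prelims} collects the tools. Section~\ref{sec:main-lemma} proves the main lemma, which does not mention any width parameter. Section~\ref{sec:proof} derives the results above, using only the statement of that lemma. The assertions about stable classes are verified in Section~\ref{sec:stable}. Section~\ref{sec:discussion} discusses the limits of the results.

\section{Overview of the proof}\label{sec:overview}

We work with bipartite graphs. Roughly, a class is \emph{good} if it satisfies the conclusion of Theorem~\ref{thm:laminar}. We show that goodness is preserved by a few operations, and that a bounded number of rounds of these operations produces all graphs of a given merge-width. The width of the encoding needs no attention along the way, because the encoding is transduced from the graph.

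\paragraph{Delayed trees.}
The essential operation is composition along a \emph{delayed tree}: a hierarchy of vertex sets in which two same-side vertices of a node can be distinguished only from within the parent of that node. This notion is due to Bourneuf and Thomass\'e~\cite{BT}; see also~\cite{BBGT}. The main lemma says that if a single level of a delayed tree preserves goodness, then so does the whole tree, whatever its depth. The tree itself need not be definable.

\paragraph{Proof of the main lemma.}
We look at the depths at which a vertex takes part in an induced $2K_2$. If these can be hit by boundedly many depths, then the graph reduces to pieces of bounded depth through unions, joins and linearly ordered sums. In the opposite case we merge levels until every branch meets a $2K_2$ at every level. Then an FO formula defines, for any two vertices, their least common ancestor up to an error of a few levels. Using parity, we round these approximate nodes to an exact, definable tree.

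\paragraph{Applying the main lemma.}
A merge sequence gives a tree on each side of the graph. We attach each vertex of one side to the branch of the other tree along which it stays resolved for the longest time. Away from this branch the vertex is resolved with fewer parts, which allows an induction. The resulting tree is not delayed, but it can be cut into layers that form a delayed tree and are simpler than the whole.

\section{Preliminaries}\label{sec:prelims}

\subsection{Graphs}

All structures are finite. A bipartite graph comes with fixed sides $A$ and $B$, and its \emph{complement} is the bipartite complement. A vertex \emph{distinguishes} two vertices of the other side if it is adjacent to exactly one of them. For a subset $U$ of one side, $\partial U$ is the set of vertices that distinguish some two vertices of $U$. A \emph{$2K_2$} is an induced matching with two edges. In a $2K_2$, each vertex distinguishes the two vertices of the other side.

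The \emph{ladder index} of a graph is the largest $\ell$ for which there are $a_1,\dots,a_\ell,b_1,\dots,b_\ell$ with $a_i$ adjacent to $b_j$ exactly when $i\le j$. In a bipartite graph we require $a_i\in A$ and $b_j\in B$.

Let $Z_1,\dots,Z_m$ partition the vertices of a bipartite graph $G$, and consider the pairs $a\in A\cap Z_i$, $b\in B\cap Z_j$ with $i\ne j$. Then $G$ is the \emph{disjoint union} of the \emph{summands} $G[Z_i]$ if none of these pairs is an edge, their \emph{join} if all are, and their \emph{skew sum} if exactly those with $i<j$ are. In a graph with no $2K_2$ the neighborhoods on each side form a chain, so it is a skew sum of single vertices. A \emph{$k$-cover} of $G$ is a family of at most $k$ vertex sets such that every pair in $A\times B$ lies in one of them.

We use the following fact of Zhu~\cite{Zhu}; see also~\cite[Section~3.1]{GPT}.

\begin{lemma}\label{lem:star}
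Let $H$ be a graph with a linear order on its vertices. Suppose that for every $v$, at most $w$ vertices $u\le v$ are equal to $v$, adjacent to $v$, or have a common neighbor with $v$ that is larger than $v$. Then $H$ has a proper coloring with $w^2$ colors in which any two colors induce a star forest.
\end{lemma}

\subsection{Logic}

Transductions are as in~\cite[Section~3.2]{GPT}, with formulas from the logic indicated. They are closed under composition. A transduction is \emph{domain-preserving} if it neither copies nor deletes elements. The \emph{rank-$q$ type} of a tuple is the set of formulas of quantifier rank at most $q$ that it satisfies. For FO and \FOp{} there are finitely many such types over a finite signature, and the type in a disjoint union is determined by the types in the summands.

Statements about definability are always uniform over the class under discussion. A relation is \emph{definable} in $G$ if a fixed \FOp{} formula defines it after $G$ is suitably colored with a fixed number of unary predicates. A family of sets is definable if, in such a coloring, it equals $\{\varphi(G,\bar b)\mid G\models\chi(\bar b)\}$ for fixed $\varphi,\chi$. We freely use relations on boundedly many copies of $V(G)$. A laminar relation $F$ on the copies amounts to the laminar relations $F^{ij}(v)=\{u\mid (u,j)\in F(v,i)\}$ on $V(G)$, and likewise for flat relations.

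The idea of the next lemma is from~\cite{Boj,CGKKK}, where it is used for CMSO.

\begin{lemma}\label{lem:names}
Let $\mc L$ be a definable family of nonempty, pairwise nested or disjoint subsets of $V(G)$. There is a definable bijection between $\mc L$ and a subset of two copies of $V(G)$ that maps each set to a copy of one of its elements, its \emph{name}.
\end{lemma}
\begin{proof}
We may assume that $\mc L$ contains $V(G)$ and all singletons, so that it is a tree under inclusion. Label its members by elements of $\mathbb Z_2^2$ from the top, starting with $0$. If a non-singleton has label $\alpha$, pick $\beta\notin\{0,\alpha\}$, give two of its children the nonzero labels $\beta$ and $\alpha+\beta$, and give the others $0$. The label of a set is the sum of the labels of its singletons, so it is definable using parity.

If $\alpha\ne0$, the two nonzero labels differ; call \emph{heavy} the child whose label comes first in a fixed order. From a vertex $v$, climb as long as the current set is a heavy child, and then climb once more if possible. Every non-singleton $X$ is reached in this way: it has a non-heavy child with a nonzero label, and heavy children lead from that child to a singleton. A color selects one such $v$ for each $X$. Singletons are named in the second copy.
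\end{proof}

\subsection{Twin-width and merge-width}

A \emph{merge sequence}~\cite{DT} of a binary structure on $V$ is a sequence $(\mc P_t,R_t)_{t=1}^m$ with the following properties. The $\mc P_t$ are successively coarser partitions, from the discrete one to $\{V\}$. The sets $R_1\subseteq\dots\subseteq R_m\subseteq R_{m+1}=\binom V2$ consist of the \emph{resolved} pairs. For all $X,Y\in\mc P_t$, the pairs $(x,y)\in X\times Y$ with $x\neq y$ and $xy\notin R_t$ all satisfy the same binary relations.

The \emph{radius-$r$ width} of the sequence is the largest number of parts of $\mc P_t$ met by a ball of radius $r$ in $(V,R_{t+1})$, over all $t$. Its least possible value is the \emph{radius-$r$ merge-width}. A class has \emph{bounded merge-width} if this parameter is bounded for every $r$. We need twin-width only through the following results.

\begin{theorem}\label{thm:known}
\begin{enumerate}[label=(\alph*),nosep]
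\item Classes of bounded twin-width have bounded merge-width~\cite{DT}.
\item A graph class of bounded merge-width that excludes a biclique as a subgraph has bounded expansion~\cite{DT}.
\item \FOp{} transductions preserve bounded twin-width of binary structures~\cite{tww5}.
\end{enumerate}
\end{theorem}

Write $XY=\{xy\mid x\in X,\,y\in Y,\,x\ne y\}$. A merge sequence is \emph{normal} if $R_1=\emptyset$ and each $R_{t+1}$ arises from $R_t$ by adding sets $XY$ with $X,Y\in\mc P_t$. Any merge sequence becomes normal after shrinking the sets $R_t$. Indeed, let $R'_1=\emptyset$, and let $R'_{t+1}$ be the union of $R'_t$ and of all $XY\subseteq R_{t+1}$ with $X,Y\in\mc P_t$. A pair outside $R'_{t+1}$ lies in a set $XY$ that also contains a pair outside $R_{t+1}$. By induction these two pairs satisfy the same relations, which gives the required condition at time $t+1$.

We also need the analogue of Theorem~\ref{thm:known}(c) for merge-width. For FO it is proved in~\cite{DT}, and we follow the same route through locality. The next lemma is Gaifman locality for \FOp{} (cf.~\cite{KS}). We include a proof because the bounds must not depend on the signature.

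\begin{lemma}\label{lem:local}
For all $q,k$ there are $r,p$ such that, within any binary structure, the rank-$q$ \FOp{} type of a $k$-tuple is determined by its rank-$p$ type in the substructure induced by its $r$-neighborhood.
\end{lemma}
\begin{proof}
The case $q=0$ is trivial. Let $r,p$ work for $q$ and $k+1$, and call the rank-$p$ type in the $r$-neighborhood the \emph{local type}. Let $\bar u,\bar v$ have the same type of sufficiently large rank in their $(7r+3)$-neighborhoods. It suffices to show that each local type is realized by tuples $\bar ux$ and by tuples $\bar vx$ the same number of times modulo $2$, and by both or neither.

Elements $x$ within distance $2r+1$ of the tuple contribute the same parity on both sides. For other $x$, the local type of the extended tuple is determined by the local type $\theta$ of $x$. The number of such $x$ is the total number of elements of type $\theta$ minus the number within distance $2r+1$, so the parities agree again.

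An element $x$ within distance $6r+3$ of $\bar u$ has a counterpart near $\bar v$. Let $x$, of local type $\theta$, be farther away. We are done unless all elements of type $\theta$ are within distance $2r+1$ of $\bar v$. In that case a largest set of them with pairwise distances above $4r+2$ has size at most $k$. So an equally large such set lies within distance $2r+1$ of $\bar u$, and adding $x$ to it gives a contradiction.
\end{proof}

\begin{proposition}\label{prop:closure}
\FOp{} transductions preserve bounded merge-width of binary structures.
\end{proposition}
\begin{proof}
Coloring and deleting elements are harmless. For copying, copy the parts and resolve the pairs whose projections are equal or resolved. So consider redefining the relations of $\mathbf A$ by formulas of rank $q$, and fix a normal merge sequence of $\mathbf A$.

Obtain $\mathbf B_t$ from $\mathbf A$ by removing the unresolved pairs from all binary relations, and adding $R_t$ and a unary predicate for each part of $\mc P_t$. Both $\mathbf A$ and $\mathbf B_{t+1}$ are quantifier-free definable in $\mathbf B_t$. Take $r,p$ from Lemma~\ref{lem:local} for $q$ and $k=2$. Let $\mc Q_t$ partition the elements by their rank-$(p+r)$ types in $\mathbf B_t$, and let $R'_t$ consist of the pairs at distance at most $2r+1$ in $R_t$. The partitions $\mc Q_t$ get coarser with $t$. The $\mc Q_t$-parts of a pair outside $R'_t$ determine its local type, hence its new relations. After a final step that resolves and merges everything, $(\mc Q_t,R'_t)$ is thus a merge sequence of the new structure.

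Take $r',p'$ from Lemma~\ref{lem:local} for rank $p+r$ and $k=1$. Consider the elements in a ball of radius $s$ in $R'_{t+1}$. Their $r'$-neighborhoods in $\mathbf B_t$ lie in one ball of radius $s'=s(2r+1)+r'$ in $R_{t+1}$. If the original sequence has bounded radius-$s'$ width, these neighborhoods use boundedly many predicates in total, so they have boundedly many rank-$p'$ types. Hence the ball meets boundedly many parts of $\mc Q_t$.
\end{proof}

\subsection{Good classes}

A relation on $G$ is \emph{recoverable} if there are boundedly many definable laminar relations such that a fixed FO formula defines it from these relations and boundedly many colors, without access to the edges of $G$. A class of bipartite graphs is \emph{representable} if the edge relation of its members is recoverable. The next lemma is the parallel application principle of~\cite{sbe,GPT}.

\begin{lemma}\label{lem:parallel}
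Suppose that a bipartite graph $H$, on a subset of boundedly many copies of $V(G)$, and a partition of $V(H)$ are definable in $G$. If all parts induce graphs from a fixed representable class, then the set of edges of $H$ inside the parts is recoverable in $G$.
\end{lemma}
\begin{proof}
Relativize the encoding and decoding formulas to each part. The relation of being in the same part is laminar, and so is a union of laminar relations on disjoint sets.
\end{proof}

\begin{definition}
The \emph{closure} of a class $\KK$ of bipartite graphs is its closure under induced subgraphs, complements and exchanging the sides. The class $\KK$ is \emph{good} if the disjoint unions of graphs from its closure form a representable class.
\end{definition}

A finite union of good classes is good, since colors can separate the summands. Edgeless graphs form a good class, since the components of a disjoint union of bicliques are definable. So we assume that good classes equal their closures and contain all edgeless graphs. When we call a single graph \emph{good}, we mean that it belongs to a good class that depends only on the constants and classes fixed in the statement at hand.

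\begin{lemma}\label{lem:sums}
For fixed $k$, a graph with a $k$-cover by sets inducing good graphs is good. Disjoint unions, joins and skew sums of arbitrarily many good graphs are good.
\end{lemma}
\begin{proof}
Let $\KK$ be the good class in the hypothesis. In a disjoint union of graphs with $k$-covers, the union of the $i$th sets induces a disjoint union of graphs from $\KK$. These $k$ unions can be marked by colors, and every edge lies in one of them. This proves the first statement.

Let $\KK'$ consist of the disjoint unions, joins and skew sums of graphs from $\KK$. It equals its closure. We first show that it is representable. For unions this is the definition, and joins are complements of unions.

In a skew sum, merge consecutive summands that together lie in one side. Then any two consecutive summands together meet both sides. Color each vertex by the index of its summand modulo $13$. For $u,v$ on opposite sides and of different colors, write $u\to v$ if $u\in A$ and they are adjacent, or $u\in B$ and they are not. Arcs increase the index. Suppose $u$ has index $i$ and $v$ has index at least $i+7$. Two of the pairs $\{i+1,i+2\}$, $\{i+3,i+4\}$, $\{i+5,i+6\}$ avoid the color of $v$, so a path of at most three arcs leads from $u$ to $v$. If neither of two vertices reaches the other in this way, their indices differ by at most $6$ and can be compared using the colors. So the preorder by index is definable. It is laminar and gives the edges between summands, and Lemma~\ref{lem:parallel} gives the remaining edges.

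Now take a disjoint union of members of $\KK'$. Those with no edge between two summands together form a disjoint union of graphs from $\KK$. Let $a_0b_0$ be an edge between two summands of another member. In a skew sum, every edge has an end adjacent to $a_0$ or $b_0$. In a join, every edge has an end adjacent to $a_0$, to $b_0$, or to a fixed vertex of $B$ in the summand of $a_0$. So the components of these members have bounded diameter and are definable. They belong to $\KK'$, and Lemma~\ref{lem:parallel} applies.
\end{proof}

In particular, graphs with at most one vertex on some side are good, and so are graphs with no $2K_2$.

\begin{definition}
A \emph{partitioned graph} is a pair $(G,\mc Q)$, where $\mc Q$ partitions the vertices of the bipartite graph $G$. A class $\PP$ of partitioned graphs is \emph{transparent} if, for every good class $\KK$, the following graphs form a good class: all $G[X]$ such that $(G,\mc Q)\in\PP$ and $G[X\cap Q]\in\KK$ for each $Q\in\mc Q$.
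\end{definition}

Transparency is preserved by finite unions and by closing under restrictions to subsets, complements and exchanging the sides. We assume that transparent classes are closed under these three operations. By Lemma~\ref{lem:sums}, we may also assume that they contain all partitioned graphs with no edges between parts.

\section{Main lemma}\label{sec:main-lemma}

A \emph{tree} on a set $V$ is a sequence of partitions $\mc T_0=\{V\},\mc T_1,\dots$, each refining the previous one, that is eventually discrete. The parts of $\mc T_i$ are the \emph{nodes} of depth $i$. We write $[u]_i$ for the node of depth $i$ containing $u$, and treat $V$ as the node of every negative depth. Let $\delta(u,v)$ be the largest $i$ with $[u]_i=[v]_i$, and $\delta(u,u)=\infty$. Then $\delta(u,w)\ge\min(\delta(u,v),\delta(v,w))$.

A tree on the vertices of a bipartite graph $G$ is \emph{delayed} if
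\[\delta(u,w)\ge\delta(u,u')-1\qquad\text{whenever $w$ distinguishes $u$ and $u'$.}\]
It is a tree \emph{over} $\PP$ if for every node $x$, the graph $G[x]$ partitioned into the children of $x$ belongs to $\PP$.

\begin{lemma}\label{lem:main}
For every transparent class $\PP$, the graphs that have a delayed tree over $\PP$ form a good class.
\end{lemma}

Fix a graph with a delayed tree. Let $H$ be a $2K_2$ containing $u$. The smallest interval of integers that contains $\delta(u,v)$ for the three other vertices $v$ of $H$ is called an \emph{event} of $u$. The \emph{activity} of $u$ is the largest number of pairwise disjoint events of $u$. Restricting the graph and the tree to a subset does not change $\delta$, so it does not increase activities. Since the tree is delayed,
\begin{equation}\label{eq:event}
\text{an event $I$ of $u$ is an event of every $u'$ on the same side with $\delta(u,u')\ge\max I+2$.}
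\end{equation}

\subsection{Bounded activity}

\begin{lemma}\label{lem:pairs}
Let the vertices of $G$ be partitioned into parts inducing good graphs. Suppose that every $2K_2$ splits into two pairs, each consisting of a vertex of $A$ and a vertex of $B$ from the same part. Then $G$ is good.
\end{lemma}
\begin{proof}
Let $P(u)$ be the part of $u$. Call $a,a'\in A$ \emph{linked} if neither of $N(a),N(a')$ contains the other. In that case any $b\in N(a)\setminus N(a')$ and $b'\in N(a')\setminus N(a)$ satisfy $\{P(b),P(b')\}=\{P(a),P(a')\}$ as multisets. So $N(a)\setminus N(a')$ lies in a single part $\lambda(a,a')$, and
\begin{equation}\label{eq:labels}
\{\lambda(a,a'),\lambda(a',a)\}=\{P(a),P(a')\}\quad\text{as multisets.}
\end{equation}
Suppose $a'$ is linked to $a$ and $a''$, and $N(a)\subseteq N(a'')$. Then $\lambda(a,a')=\lambda(a'',a')$ and $\lambda(a',a)=\lambda(a',a'')$, so $P(a)=P(a'')$. Hence
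\begin{equation}\label{eq:p3}
\text{two vertices from different parts that are linked to a common vertex are linked.}
\end{equation}

A neighborhood that is comparable with those of two linked vertices contains both or is contained in both. So the components of the link graph can be ordered so that neighborhoods decrease from each component to the next. It follows that $G$ is a skew sum of single vertices of $B$ and of the graphs $G[C,\partial C]$ for the components $C$. It suffices to show that these graphs are good.

By~\eqref{eq:labels}, every part that meets $\partial C$ meets $C$. If at most two parts meet $C$, then the sets $(P\cap A)\cup(P'\cap B)$ for these parts give a $4$-cover. For $P\ne P'$ such a set contains no $2K_2$, so $G[C,\partial C]$ is good.

Suppose at least three parts meet $C$. We claim that any $u,v\in C$ from different parts are linked. By~\eqref{eq:p3}, a shortest path of links stays in one part or alternates between two. So $u$ is linked to a vertex $w$ outside $P(u)\cup P(v)$. Applying~\eqref{eq:p3} along a shortest path from $u$ to $v$ shows that $w$ is linked to $v$, and then $u$ is linked to $v$.

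Call a pair $a,a'\in C$ from different parts \emph{positive} if $\lambda(a,a')=P(a)$. This is symmetric by~\eqref{eq:labels}. Let the pair be positive and let $a''\in C$ lie in a third part. A vertex $b\in N(a)\setminus N(a')$ lies in $P(a)$, so it does not distinguish $a'$ and $a''$. Thus $a,a''$ is positive. Such replacements lead from any pair to any other, so all pairs are positive or none is.

Let $b\in\partial C$. The set $C\setminus P(b)$ meets at least two parts, so it is connected by links, and by~\eqref{eq:labels} $b$ distinguishes no two of its vertices. Hence $b$ distinguishes all of them from some vertex of $C\cap P(b)$. If all pairs are positive, then $b$ has no neighbor in $C\setminus P(b)$. If none is, then $b$ is adjacent to all of $C\setminus P(b)$. So $G[C,\partial C]$ is the disjoint union or the join of its intersections with the parts.
\end{proof}

\begin{lemma}\label{lem:quiet}
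Fix $s$ and a transparent class $\PP$. A graph with a delayed tree over $\PP$ in which all activities are at most $s$ is good.
\end{lemma}
\begin{proof}
Say that $u$ \emph{sees} an interval $I$ if $I$ is an event of some $v$ with $\delta(u,v)\ge\max I+2$. No vertex sees more than $2s$ disjoint intervals. Otherwise $s+1$ of the witnesses $v$ lie on one side, and by~\eqref{eq:event} the witness of the last of their intervals has activity above $s$. We induct on a bound $\sigma$ for the number of disjoint intervals seen by one vertex. If $\sigma=0$, there is no $2K_2$.

Let $e(u)$ be the least value of $\max I$ over the intervals seen by $u$. If there are none, let $e(u)$ be a fixed number exceeding all finite values of $\delta$. Then:
\begin{enumerate}[label=(\roman*),nosep]
\item if $\delta(u,v)\ge e(u)+2$, then $e(v)=e(u)$;
\item every $2K_2$ containing $u$ has another vertex $v$ with $\delta(u,v)\ge e(u)$.
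\end{enumerate}
All events in the graph induced by $[u]_{e(u)+2}$ lie above $e(u)$. Unless this node is a singleton, its vertices also see in $G$ an interval ending at $e(u)$. So it induces a good graph, by induction.

For $\rho\in\mathbb Z_7$, let $X_\rho$ consist of the vertices $u$ with $e(u)\not\equiv\rho-1,\rho,\rho+1\pmod 7$. These sets form a $7$-cover, so it suffices to treat one of them. For $u\in X_\rho$, let $j(u)$ be the integer congruent to $\rho$ with $j(u)+2\le e(u)\le j(u)+5$. Put $u,v\in X_\rho$ in the same part if $j(u)=j(v)\le\delta(u,v)$.

A part with value $j$ lies in a node of depth $j$. Its intersection with any node of depth $j+7$ is empty or lies in some $[u]_{e(u)+2}$. So the parts induce good graphs, by at most seven applications of transparency. Moreover,
\begin{equation}\label{eq:same}
\text{if $j(v)\le j(u)\le\delta(u,v)$, then $u$ and $v$ are in the same part,}
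\end{equation}
because $j(v)<j(u)$ would give $\delta(u,v)\ge e(v)+2$, contradicting~(i).

Let $H$ be a $2K_2$ in $X_\rho$, and let $u\in H$ maximize $j(u)$. There is $v\in H$ on the opposite side with $\delta(u,v)\ge j(u)+1$. Indeed, take the vertex given by~(ii) or, if it is on the side of $u$, a vertex of $H$ that distinguishes it from $u$. By~\eqref{eq:same}, $u$ and $v$ are in the same part.

Let $u',v'$ be the other two vertices, with $j(u')\ge j(v')$. By~(ii), $\delta(u',w)\ge j(u')+2$ for another $w\in H$. If $w\ne v'$, then $\delta(u',u)$ and $\delta(u',v)$ are both at least $j(u')+1$, and $v'$ distinguishes $u'$ from one of $u,v$. In either case $\delta(u',v')\ge j(u')$, so $u'$ and $v'$ are in the same part. Lemma~\ref{lem:pairs} now applies.
\end{proof}

\subsection{Rounding an approximate tree}

The next lemma turns an approximate definition of a tree into an exact definition of a similar tree.

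\begin{lemma}\label{lem:round}
Fix $c\ge1$, and let $K=8c+1$ and $d_i=iK-4c$. Consider a tree on a set $A$ in which every non-singleton node has at least two children. Suppose that a fixed formula defines sets $S(u,v)\subseteq A$, for $u,v\in A$, such that $S(u,u)=\{u\}$ and, for $u\ne v$, the set $S(u,v)$ contains $u$, lies in a node of depth $\delta(u,v)-c$, and is a union of nodes of depth $\delta(u,v)+c$.

Then there are partitions $\mc A_0=\{A\},\mc A_1,\dots$ of $A$ such that $\bigcup_i\mc A_i$ is definable, and every part of $\mc A_i$ lies in a node of depth $d_i$ and is a union of nodes of depth $d_{i+1}-1$.
\end{lemma}
\begin{proof}
Call $S(u,v)$ a \emph{ball} of \emph{level} $\delta(u,v)$. A \emph{site} is a non-singleton node of depth $iK$ with $i\ge1$. Choose a \emph{main} child of every non-singleton node.

Let $g$ be a site of depth $d$. Every $u\in g$ lies in a ball of level $d+c+1$, unless $\{u\}$ is a node of that depth. Let $\mc C_g$ be an inclusion-minimal cover of $g$ by such balls and singletons. Each member lies in a child of $g$, so $|\mc C_g|\ge2$. Each member $X$ is a union of nodes of depth $d+2c+1$. By minimality one of these nodes is \emph{private} to $X$, that is, disjoint from the other members. Starting from it, take one step to a non-main child, if there is one, and then follow main children to a singleton. Its element is the \emph{mark} of $X$. We also call it a mark of $g$.

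Let $g^*$ be the ancestor of $g$ of depth $d-2c$. At most one site of depth below $d$ has marks in $g^*$. Indeed, two such sites are ancestors of $g^*$, so they have different depths $d'<d''<d$. The step from depth $d''+2c+1$ towards $g^*$ would then be main for the marks of the first and non-main for the marks of the second. So, going from the top, we can choose $p(g)\in\{1,2\}$ such that
\begin{equation}\label{eq:palette}
\text{$p(g)\ne p(h)$ whenever a site $h$ of smaller depth has a mark in $g^*$.}
\end{equation}
Write the set of marks of $g$ as a union of two sets of even size, and add them to unary predicates $M_{p(g),1}$ and $M_{p(g),2}$. By~\eqref{eq:palette}, each of the four predicates is a disjoint union of even sets contributed by sites.

\begin{claim}\label{cl:parity}
Let $n$ be the mark of $X\in\mc C_g$, contributed by $g$ to the predicate $M$. Then $|S\cap M|$ is odd for every ball $S$ with $n\in S\subseteq X$, and even for some ball $S$ with $n\in S\subseteq g^*$.
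\end{claim}
\begin{proof}
Let $S$ be a ball with $n\in S\subseteq X$, or let $S=S(n,v)$ with $\delta(n,v)=d-c$. In both cases $S\subseteq g^*$. In the first case $n$ is the only mark of $g$ in $S$, and in the second case $g\subseteq S$. It remains to see that every other site $h$ with $p(h)=p(g)$ contributes an even number of elements to $S\cap M$. Let $d'$ be its depth.

If $d'<d$, then $h$ has no marks in $S$, by~\eqref{eq:palette}. If $d'=d$, then $S$ contains $h$ or avoids it. The same holds if $d'>d$. Otherwise $S$ would have level above $d'-c$, so $n\in S\subseteq h^*$, contradicting~\eqref{eq:palette}.
\end{proof}

For such $n$ and $M$, let $F$ be the union of all balls $S\ni n$ such that $|S'\cap M|$ is odd for every ball $S'$ with $n\in S'\subseteq S$. Call $F$ a \emph{block} of \emph{generation} $i$, where $d=iK$. The family of blocks is definable.

By Claim~\ref{cl:parity}, $X\subseteq F$, so the blocks of generation $i$ cover all sites of depth $iK$. No ball in the union contains $g^*$, so all have level above $d-3c$. Hence $F$ lies in a node of depth $d-4c=d_i$. Balls containing $n$ of level above $d+3c$ lie in the private node of $X$. Hence $F$ is a union of nodes of depth $d+4c=d_{i+1}-1$.

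Suppose that blocks $F,F'$ of generations $i<i'$ intersect. Then $F$ contains the parent of the non-singleton node of depth $d_{i'}$ that contains $F'$. So $F'\subsetneq F$. If $i'\ge i+2$, then a block of generation $i+1$ containing the mark of $F'$ lies strictly between them. Consequently, two intersecting blocks have the same generation exactly when their generations have the same parity and no block of the other parity lies strictly between them. After coloring the marks by these parities, this is definable.

For $i\ge1$, put distinct $u,v$ in the same part of $\mc A_i$ if they belong to the same nonempty set of blocks of generation $i$. These partitions lie between the required depths. A non-singleton part is defined from one of its elements and a block $F$ of generation $i$ containing it, by quantifying over the blocks that meet $F$ and have its generation.
\end{proof}

\subsection{Unbounded activity}

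\begin{lemma}\label{lem:busy}
Let $\XX$ be a class of bipartite graphs with delayed trees, closed under restrictions to subsets. Suppose that, for every $s$, the graphs in $\XX$ in which all vertices of $A$ have activity at most $s$ form a representable class. Then all the graphs in $\XX$ form a representable class.
\end{lemma}
\begin{proof}
Let $G$ with tree $T$ belong to $\XX$. We may assume that $|A|\ge2$.

\smallskip\noindent\emph{Step 1: merging levels.}
We build a tree $T'$ from the root, by a stopping rule similar to the freezing in~\cite{GPT}. Let $x$ be a non-singleton node of $T'$ that has depth $i$ in $T$. Its children in $T'$ are the highest nodes $z\subseteq x$ of $T$, of depth $i'>i$, such that $|z|=1$, or $z\cap A=\emptyset$, or some vertex of $z\cap A$ has an event contained in $[i,i'-2]$. The tree $T'$ is delayed, and it has two further properties.
\begin{enumerate}[label=(\alph*)]
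\item Let $z$ be a non-singleton node of $T'$ that meets $A$, with parent $x$. Then $x\setminus z$ contains $a'\in A$ and $b^+,b^-\in B$ such that every vertex of $z\cap A$ is adjacent to $b^+$ and not to $b^-$, while $a'$ is adjacent to $b^-$ and not to $b^+$.
\item Let $X$ lie in a node of $T'$ of depth $k$, and let no two vertices of $X\cap A$ share a node of $T'$ of depth $k+s$. Then in $G[X]$, with the tree $T$, every vertex of $A$ has activity at most $2s$.
\end{enumerate}
Property~(a) holds because $T$ is delayed. For~(b), let $a\in X\cap A$. Let $i_0<\dots<i_h$, with $h\le s$, be the depths in $T$ of the $T'$-nodes containing $a$, from depth $k$ until $a$ is separated from the rest of $X\cap A$. An event of $a$ in $G[X]$ starts in $[i_0,i_h-1]$. By the stopping rule it is not contained in any $[i_{l-1},i_l-3]$. So it contains one of the numbers $i_l-1,i_l-2$ with $1\le l\le h$, proving~(b).

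From now on, nodes and $\delta$ refer to $T'$. By~(a), in the restriction of $T'$ to $A$ every non-singleton node has at least two children.

\smallskip\noindent\emph{Step 2: approximate nodes.}
For $a_1,a_2\in A$, let $U_0=\{a_1,a_2\}$, $U_{l+1}=U_l\cup\partial\partial U_l$, and $S(a_1,a_2)=U_2$. We verify the hypothesis of Lemma~\ref{lem:round} with $c=8$. Let $a_1\ne a_2$ and $d=\delta(a_1,a_2)$. As the tree is delayed, $U_2\subseteq[a_1]_{d-4}$.

We claim that $z\cap A\subseteq U_2$ for $z=[a_1]_{d+4}$. Assume $|z|\ge2$, and apply~(a) to $z$ and to its parent. Both resulting pairs $b^+,b^-$ lie in $[a_1]_{d+2}$, so they are distinguished by $a_1$ but not by $a_2$. Hence each pair has a vertex in $\partial U_0$. Call it $b$ for $z$ and $b_0$ for the parent, and let $a',b^+,b^-$ be the vertices obtained for $z$. Now $b$ distinguishes $a'$ from every vertex of $z\cap A$, whereas $b_0$ distinguishes no two vertices of $(z\cap A)\cup\{a'\}$. So $b$ and $b_0$ are distinguished either by all of $z\cap A$, or by $a'$. In the first case $z\cap A\subseteq U_1$. In the second case $a'\in U_1$, so $b^+,b^-\in\partial U_1$ and $z\cap A\subseteq U_2$. The same argument applies to $a_2$.

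Say that $U\subseteq A$ \emph{splits} a node $y$ if it contains some but not all of $y\cap A$. We claim that if $U$ does not split $y$, then $U\cup\partial\partial U$ splits no grandchild $z$ of $y$. We may assume $U\cap y=\emptyset$ and $|z\cap A|\ge2$. Let $x$ be the parent of $z$. No vertex of $U$ distinguishes two vertices of $x\cap B$, so $\partial U$ contains $x\cap B$ or avoids it. In the first case $z\cap A\subseteq\partial\partial U$, by~(a). In the second case all vertices of $z\cap A$ have the same neighbors in $\partial U$. This proves the claim.

The two claims show that $U_2$ splits no node of depth $d+8$. So Lemma~\ref{lem:round} gives partitions $\mc A_i$ of $A$. A non-singleton part of $\mc A_i$ is a union of nodes of depth $d_{i+1}-1$, so it does not lie in one node of depth $d_{i+1}$. Thus it contains at least two parts of $\mc A_{i+1}$, and these are its maximal proper subsets in the definable family.

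\smallskip\noindent\emph{Step 3: a definable delayed tree.}
For $i\ge1$ and $Z\in\mc A_i$, let $\wh Z$ be the union of $Z$ and of the sets $\partial Y$ for $Y\in\mc A_{i+1}$, $Y\subseteq Z$. A vertex of $\partial Y$ lies in the node of depth $d_{i+1}-1$ containing $Y$, and all vertices of $A$ in that node belong to $Z$. So the sets $\wh Z$ for $Z\in\mc A_i$ are disjoint, and each lies in a node of depth $d_i$. Complete them by singletons to a partition of $V(G)$. Since $\partial$ is monotone, these partitions form a tree $\wh T$ below the root $V(G)$. Its family of nodes is definable, and its non-singleton nodes have at least two children.

The tree $\wh T$ is delayed. For two vertices of $A$ this holds by construction. Suppose $a$ distinguishes $b,b'\in\wh Y$, where $Y\in\mc A_{i+1}$. Then $a$ lies in the node of $T'$ of depth $d_{i+1}-1$ containing $Y$, hence in the part of $\mc A_i$ containing $Y$, as required.

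Apply Lemma~\ref{lem:names} to the nodes of $\wh T$, and to their nonempty traces on $A$ and on $B$. This names the nodes and selects a definable representative in each trace. For a non-singleton node $x$ of $\wh T$, let $H_x$ be the graph induced by the representatives of the traces of the grandchildren of $x$. If $x$ has depth $i$, then $H_x$ lies in a node of $T'$ of depth $d_i$, and its vertices in $A$ lie in different nodes of depth $d_{i+3}$. By~(b) they have activity at most $6K$. So the graphs $H_x$ belong to a fixed representable class.

A set is a grandchild of at most two non-singleton nodes. Therefore the disjoint union of the graphs $H_x$ can be defined on four copies of the set of names, and Lemma~\ref{lem:parallel} makes its edges recoverable. The relation between names and the elements of their nodes is laminar as well. Given $a\in A$ and $b\in B$, an FO formula finds from it the smallest node $x$ containing both, and the grandchildren of $x$ containing $a$ and $b$. As $\wh T$ is delayed, $a$ and $b$ are adjacent exactly when the corresponding vertices of $H_x$ are.
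\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
The class of graphs with a delayed tree over $\PP$ equals its closure. It is closed under disjoint unions, by adding a common root. So it suffices to show that it is representable. By Lemma~\ref{lem:quiet}, this holds if the activities on both sides are bounded. Lemma~\ref{lem:busy} with the sides exchanged removes the bound on $B$, and a second application removes the bound on $A$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first extend the main lemma to a more flexible kind of tree, and then find such trees in merge sequences.

\subsection{Scaffolds}

A \emph{scaffold} of a bipartite graph $G$ is a finite rooted tree whose nodes are labeled by, and identified with, nonempty vertex sets. The root is $V(G)$, and the children of each inner node partition it. Given a node $z$, every proper ancestor $y$ has a \emph{ring}: the set $y$ minus its child towards $z$. After discarding some rings, the \emph{profile} of a vertex of $z$ consists of its side and its neighborhood in the remaining rings. The \emph{cost} of $z$ is the least possible sum of the number of discarded rings and the number of profiles in $z$.

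The \emph{width} of a scaffold is the largest cost of an inner node. The scaffold is \emph{over} $\PP$ if every inner node, partitioned into its children, belongs to $\PP$. Costs do not increase when we pass to a subtree, or restrict to a vertex subset and drop the empty nodes. The layering in the next proof is in the spirit of factorization forests~\cite{Col}.

\begin{lemma}\label{lem:scaffold}
Fix $k$ and a transparent class $\PP$. If $G$ has a scaffold over $\PP$ of width at most $k$ whose leaves induce good graphs, then $G$ is good.
\end{lemma}
\begin{proof}
We induct on $k$, for all good classes of leaves simultaneously. If the root is a leaf, in particular if $k=0$, there is nothing to prove.

Let $x$ be an inner node. Call a proper descendant $z$ \emph{settled} if no vertex outside $x$ distinguishes two vertices of $z$. Let $\mc Q_x$ consist of the highest proper descendants of $x$ that are settled or are leaves. We claim that the pairs $(G[x],\mc Q_x)$ form a transparent class.

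For each node $z$ strictly between $x$ and $\mc Q_x$, fix an optimal set of discarded rings. Call $z$ \emph{closed} if none of them belongs to a proper ancestor of $x$. In a closed node, the profile of a vertex determines its side and its neighborhood outside $x$. So we can color $x$ with $k$ colors such that, within each highest closed node, two vertices have the same color exactly when they have the same side and the same neighborhood outside $x$.

Let $X$ consist of the vertices of $A$ of one color and the vertices of $B$ of one color. For a child $y$ of $x$, the subtree from $y$ down to $\mc Q_x$ restricts to a scaffold of $G[y\cap X]$. Its width is at most $k-1$. Indeed, a node that is not closed loses a discarded ring. A closed node is not settled, so it has two colors on one side, and it loses a profile. The sets $X$ form a $k^2$-cover. Hence, by induction and Lemma~\ref{lem:sums}, a subset of $y$ induces a good graph provided that its intersections with the members of $\mc Q_x$ do. Transparency of $\PP$, applied at $x$, now gives the claim.

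Build a tree from the root as follows. The children of $x$ are the inner nodes in $\mc Q_x$, and the singletons contained in the leaves in $\mc Q_x$. Every non-singleton child is settled, so the tree is delayed. It is a tree over a transparent class, by the claim and because the leaves induce good graphs. Lemma~\ref{lem:main} completes the proof.
\end{proof}

\subsection{Models}

We use merge sequences in the following form, which is close to the signed tree models of~\cite{signed}. A \emph{model} of a bipartite graph consists of successively coarser partitions $\mc P_0=\mc P_1,\dots,\mc P_m$, from the discrete one to $\{A,B\}$, and a set of \emph{rectangles}. A rectangle of \emph{time} $t\ge1$ is a set $X\times Y\subseteq A\times B$ with $X,Y\in\mc P_t$. We require $A\times B$ to be a rectangle of time $m$. Let $\Gamma_t$ be the graph formed by the rectangles of time at most $t$. The model has \emph{width} at most $w$ if:
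\begin{enumerate}[label=(M\arabic*),nosep]
\item for $t\ge1$ and $X,Y\in\mc P_t$, the pairs in $X\times Y$ outside $\Gamma_{t-1}$ are all edges or all non-edges;
\item every ball of radius $6$ in $\Gamma_t$ meets at most $w$ parts of $\mc P_t$.
\end{enumerate}

Fix $w$ and a graph $G$ with such a model. An \emph{inner cell} is a side $Z$ of a rectangle, together with the time $t(Z)$ of that rectangle. Each singleton is also a \emph{cell}, of time $0$. Ordered by inclusion and time, the cells in $A$ form a rooted tree in which the children of an inner cell partition it, and so do the cells in $B$.

For $t\ge t(Z)$, any two vertices of a cell $Z$ are at distance at most $2$ in $\Gamma_t$. For $t\le t(Z)$, the cell is a union of parts of $\mc P_t$. Hence
\begin{equation}\label{eq:cells}
\text{a ball of radius $6$ in $\Gamma_t$ meets at most $w$ disjoint cells of time at least $t$.}
\end{equation}
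The next lemma uses star colorings in the same way as the main lemma of~\cite{GPT}.

\begin{lemma}\label{lem:flat}
Let $X\subseteq A$ and $Y\subseteq B$ be inner cells, and let $A'\subseteq X$ and $B'\subseteq Y$. If $G[A'\cap X',B']$ and $G[A',B'\cap Y']$ are good for all children $X'$ of $X$ and $Y'$ of $Y$, then $G[A',B']$ is good.
\end{lemma}
\begin{proof}
By symmetry, let $t=t(Y)\le t(X)$. For each $a\in A'$, the pairs in $\{a\}\times Y$ outside $\Gamma_{t-1}$ are all edges or all non-edges. After splitting $A'$ in two and complementing if needed, we may assume that all edges of $G[A',B']$ belong to $\Gamma_{t-1}$.

Let $H$ be the graph on the children of $X$ and $Y$ in which $X'$ and $Y'$ are adjacent if $\Gamma_s$ has an edge between them, for $s=\min(t(X'),t(Y'))$. Every edge of $G[A',B']$ lies in a rectangle whose sides are cells strictly below $X$ and $Y$. So it joins two children adjacent in $H$.

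Order $V(H)$ by non-increasing time, and let $Z\in V(H)$ have time $s$. Suppose an earlier $Z'$ is adjacent to $Z$, or shares with $Z$ a neighbor later than $Z$. Then $Z'$ is within distance $2+1+2+1$ in $\Gamma_s$ of any fixed vertex of $Z$. By~\eqref{eq:cells} and Lemma~\ref{lem:star}, $H$ has a proper coloring with $w^2$ colors in which any two colors induce a star forest.

Keep the children of $X$ of one color and the children of $Y$ of one color. What remains of $G[A',B']$ is a disjoint union of graphs, one for each star. Each is an induced subgraph of the graph assumed good for the center of its star. Lemma~\ref{lem:sums} finishes the proof.
\end{proof}

\begin{lemma}\label{lem:descent}
Let $\mc U$ be a family of disjoint cells in $A$, and let $A_0\subseteq\bigcup\mc U$ and $B_0\subseteq B$. Suppose that:
\begin{enumerate}[label=(\roman*),nosep]
\item $G[A_0\cap U,B_0]$ is good for every $U\in\mc U$;
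\item for every inner cell $Y\subseteq B$ and all $A'\subseteq A_0$, $B'\subseteq B_0\cap Y$, if $G[A',B'\cap Y']$ is good for each child $Y'$ of $Y$, then $G[A',B']$ is good.
\end{enumerate}
Then $G[A_0,B_0]$ is good.
\end{lemma}

As in the definition of transparency, (ii) means that every good class in the premise yields a good class in the conclusion.

\begin{proof}
Call the members of $\mc U$ \emph{units}, and let $N_t(U)$ be the set of neighbors of $U$ in $\Gamma_t$. The \emph{degree} of a unit $U$ in a cell $Y\subseteq B$ is the largest number of parts of $\mc P_t$ that meet $N_t(U)\cap Y$, over $t(U)\le t\le t(Y)$. It is $0$ if there is no such $t$, and it is at most $w$ by (M2). We prove the following by induction on $d$; the lemma is the case $d=w$, $Y_0=B$.
\begin{quote}
If all units in $\mc U'\subseteq\mc U$ have degree at most $d$ in a cell $Y_0$, then $G[A_0\cap\bigcup\mc U',B_0\cap Y_0]$ is good.
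\end{quote}
We may assume that $Y_0$ is an inner cell.

Let $d=0$ and $t=t(Y_0)$. A unit of $\mc U'$ with a $\Gamma_t$-neighbor in $Y_0$ has time above $t$. By~\eqref{eq:cells} there are at most $w$ such units, and (i) applies to each. By (M1), each vertex of the other units is adjacent to all or none of $Y_0$. This gives a $(w+2)$-cover by good graphs.

Let $d\ge1$. By the previous case we may assume that all units in $\mc U'$ have positive degree in $Y_0$. For $U\in\mc U'$, let $\tau(U)$ be the least $t\ge t(U)$ with $N_t(U)\cap Y_0\ne\emptyset$, and choose a vertex $\pi(U)$ in that intersection. For a cell $Y$ equal to or below $Y_0$, let
\[\wh Y=Y\cup\bigcup\{U\in\mc U'\mid \pi(U)\in Y\text{ and }\tau(U)\le t(Y)\}.\]
For an inner cell $Y$, let the children of $\wh Y$ be the sets $\wh{Y'}$ for the children $Y'$ of $Y$, and one leaf containing the remaining units, if any. This is a scaffold of $G[\bigcup\mc U',Y_0]$. Each leaf lies in one side, so it induces an edgeless graph.

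\begin{claim}\label{cl:width}
The scaffold has width at most $3w$.
\end{claim}
\begin{proof}
Let $Y$ be an inner cell, let $t=t(Y)$, and let $D$ be the ball of radius $6$ in $\Gamma_t$ around a vertex of $Y$. The set $\wh Y$ lies within distance $5$ of that vertex. Discard the rings that contain a $\Gamma_t$-neighbor of $\wh Y$. By (M1), the profile of a vertex of $\wh Y$ then depends only on its part in $\mc P_t$. So there are at most $w$ profiles.

The ancestors of $Y$ are unions of parts of $\mc P_t$, so $D\cap Y_0$ meets at most $w$ rings. Any other discarded ring contains a unit $U$ with a $\Gamma_t$-neighbor in $Y$. Suppose $t(U)\le t$. Then $\tau(U)\le t$, so $\pi(U)\in D$ and $U$ lies in the same ring as $\pi(U)$, which was already counted. By~\eqref{eq:cells}, there are at most $w$ such units with $t(U)>t$.
\end{proof}

\begin{claim}\label{cl:over}
The restriction of the scaffold to $A_0\cup B_0$ is over a transparent class.
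\end{claim}
\begin{proof}
Let $Y$ be an inner cell with a child $Y'$. We show that a unit $U\in\mc U'$ outside $\wh{Y'}$ has degree at most $d-1$ in $Y'$. Suppose $N_t(U)$ meets $Y'$, where $t(U)\le t\le t(Y')$. Then $\tau(U)\le t$, so $\pi(U)\notin Y'$. The part of $\mc P_t$ containing $\pi(U)$ thus meets $N_t(U)\cap Y_0$ and avoids $Y'$, as required.

Now let $X\subseteq\wh Y\cap(A_0\cup B_0)$ be such that all the graphs $G[X\cap\wh{Y'}]$ are good. By induction, $G[(X\cap A)\setminus\wh{Y'},X\cap Y']$ is good as well. So $G[X\cap A,X\cap Y']$ is good, by a $2$-cover, and (ii) shows that $G[X]$ is good.
\end{proof}

Claims~\ref{cl:width} and~\ref{cl:over} and Lemma~\ref{lem:scaffold} complete the induction.
\end{proof}

\begin{lemma}\label{lem:models}
For every $w$, the bipartite graphs with a model of width at most $w$ form a good class.
\end{lemma}
\begin{proof}
First apply Lemma~\ref{lem:descent} with $\mc U$ being the children of an inner cell $X\subseteq A$. By Lemma~\ref{lem:flat}, condition~(i) then implies condition~(ii). So, for $A_0\subseteq X$ and $B_0\subseteq B$, the graph $G[A_0,B_0]$ is good whenever $G[A_0\cap X',B_0]$ is good for all children $X'$ of $X$.

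With the sides exchanged, this says that condition~(ii) always holds. Apply Lemma~\ref{lem:descent} again, with $A_0=A$, $B_0=B$, and $\mc U$ being the cells of time $0$ in $A$. These are single vertices, so condition~(i) holds.
\end{proof}

\subsection{Conclusion of the proofs}

We postpone the assertions about stable classes to Section~\ref{sec:stable}.

\begin{proof}[Proof of Theorem~\ref{thm:laminar}]
For $G=(V,E)\in\CC$, let $G'$ have sides $V\times\{0\}$ and $V\times\{1\}$, with $(u,0)$ adjacent to $(v,1)$ when $uv\in E$. Take a normal merge sequence of $G$ of radius-$6$ width at most $w$, and copy its partitions to both sides. For each set $XY$ added when passing from $R_t$ to $R_{t+1}$, take the two rectangles of time $t$ between a copy of $X$ and the opposite copy of $Y$. Add the rectangles $\{(v,0)\}\times\{(v,1)\}$ of time $1$.

This is a model of $G'$ of width at most $2w$. By Lemma~\ref{lem:models}, the edge relation of $G'$ is recoverable. Since $G'$ is defined on two copies of $V$, the relation $E$ is recoverable in $G$, which is the statement to be proved.
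\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:known}(a), Theorem~\ref{thm:laminar} applies in both cases. Let $\mathbf S=(V,F_1,\dots,F_t)$ be the structure obtained for $G\in\CC$. For each $i$, arrange the nonempty sets $F_i(v)$ in a forest by inclusion. For each $u\in V$, add a vertex $(u,i)$ as a child of the smallest of these sets containing $u$, or as a root if there is none. Take the disjoint union of the $t$ forests. Add every $v\in V$ as a further root, and join it by non-forest edges to $(v,i)$ and to $F_i(v)$, if nonempty, for each $i$. Let $\DD$ be the class of the resulting forest-ordered graphs.

An FO transduction produces this graph from $\mathbf S$, by selecting one $v$ for each set $F_i(v)$. Another recovers $\mathbf S$, because $u\in F_i(v)$ exactly when $(u,i)$ lies below the set adjacent to $v$ in the $i$th forest. So $\CC$ and $\DD$ are equivalent as claimed. The bound on the width of $\DD$ follows from Theorem~\ref{thm:known}(c) or Proposition~\ref{prop:closure}.

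The vertices of $V$ have degree at most $2t$, and deleting them leaves a forest. So the underlying graphs exclude $K_{2t+1,2t+1}$, and they have bounded expansion by Theorem~\ref{thm:known}(b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cmso}]
Forget the order in the graphs just constructed. Once $V$ and the roots are marked, the order is MSO-definable, which gives $J'$. For the last assertion, CMSO transductions preserve bounded cliquewidth~\cite{CE}, and a class of bounded cliquewidth that excludes a biclique as a subgraph has bounded treewidth~\cite{GW}.
\end{proof}

\section{Stable classes}\label{sec:stable}

Parity was used only in the proof of Lemma~\ref{lem:busy}. Relations that are not flat were used only there and for skew sums. We show that neither is needed when ladders are short.

\begin{lemma}\label{lem:ladder}
If a graph with a delayed tree has a vertex of activity at least $4s$, then its ladder index is at least $s-1$.
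\end{lemma}
\begin{proof}
By symmetry, let the vertex be $a\in A$. Taking every second event, we get events $I_1,\dots,I_{2s}$ with $\min I_{k+1}\ge\max I_k+2$. Let $I_k$ come from the $2K_2$ with edges $ab_k^+$ and $a_kb_k^-$. As the tree is delayed, for $k<l$ the vertex $a_l$ is adjacent to $b_k^+$ and not to $b_k^-$. Also, $a_k$ is adjacent to all or none of the vertices $b_l^\pm$ with $l>k$. Keep $s$ indices $k$ for which the same alternative holds. If it is ``all'', then $a_kb_l^-$ is an edge exactly when $k\le l$. If it is ``none'', then $a_lb_k^+$ is an edge exactly when $k<l$.
\end{proof}

Now change the definition of a representable class: require that, for every $\ell$, its members of ladder index at most $\ell$ have their edge relation recoverable from flat relations that are definable without parity. Define good and transparent classes from this notion. Our proofs remain valid, with three adjustments.
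\begin{itemize}
\item Outside Lemma~\ref{lem:busy}, representability was invoked only for induced subgraphs and complements of the graph at hand. These operations increase the ladder index by at most one. Lemma~\ref{lem:parallel} preserves flatness and uses no parity.
\item A skew sum with $m$ summands, merged as in Lemma~\ref{lem:sums}, has ladder index at least $\lfloor m/4\rfloor$. So $m$ is bounded, and colors replace the preorder.
\item In the proof of Lemma~\ref{lem:main}, Lemma~\ref{lem:ladder} bounds all activities. So Lemma~\ref{lem:quiet} suffices, and Lemma~\ref{lem:busy} is not used.
\end{itemize}
The graph $G'$ in the proof of Theorem~\ref{thm:laminar} has the same ladder index as $G$, so the last assertion of that theorem follows. A monadically stable class has bounded ladder index. For flat relations, the forests in the proof of Theorem~\ref{thm:main} consist of stars, so their order is FO-definable once $V$ and the roots are marked. This proves the last assertion of Theorem~\ref{thm:main}.

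\section{Discussion}\label{sec:discussion}

Theorem~\ref{thm:main} differs from Theorem~\ref{thm:gpt} by the forest order and by the parity quantifier. Some order is needed, since ladders have bounded twin-width and are not FO transductions of any class of bounded expansion. For completeness, we check that the quantifier is needed in Theorem~\ref{thm:laminar}.

\begin{proposition}
Theorem~\ref{thm:laminar} fails for the class of cographs if $I$ is required to be first-order.
\end{proposition}
\begin{proof}
Let $G_n$ be the cograph on $\{0,1\}^n$ in which two words are adjacent if their longest common prefix has even length. A \emph{cone} is the set of words with a given prefix. Cones are modules, so replacing a colored cone by one of the same rank-$q$ FO type preserves the rank-$q$ type of the graph, also with parameters. Fix the number of colors.

We claim that for all $q,\ell$ there is $n$ such that every coloring of $G_n$ has a cone whose subcones $\ell$ levels below all have the same rank-$q$ type. This is trivial for $q=0$. For the step to $q+1$, let $N$ be the number of rank-$q$ types of single vertices. Take a cone whose subcones $\ell N$ levels below, the \emph{bottom} cones, have the same rank-$q$ type. For a cone $y$ in between, let $\Theta(y)$ be the set of rank-$q$ types that vertices of $y$ have within their bottom cones. This set can only shrink as we descend, so for some $y$ it is the same for all subcones $\ell$ levels below $y$. It determines which rank-$q$ types of vertices occur in such a subcone, hence its rank-$(q+1)$ type. The claim follows.

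Suppose that FO transductions $I,I'$ exist. An FO sentence about colored graphs states that the formulas of $I$ define laminar relations $F_i$ and that $I'$ recovers the edges. Let $q$ bound its rank, take $\ell$ large, and apply the claim to a coloring that satisfies it. Replace the $2^\ell$ subcones by copies of one of them, $W$. The sentence still holds, and the cone becomes $\{0,1\}^\ell\times W$. Every automorphism of the binary tree of depth $\ell$ now acts on the first coordinate as an automorphism of the colored graph, so it preserves each $F_i$.

For a vertex $(\alpha,u)$ of the cone and $v\in W$, let $Y=\{\beta\mid(\beta,v)\in F_i(\alpha,u)\}$. The images of $F_i(\alpha,u)$ under these automorphisms have equal size, so by laminarity they are equal or disjoint. The same then holds for the images of $Y$, so $Y$ is empty or consists of the words with a given prefix. Since $Y$ is invariant under the stabilizer of $\alpha$, this prefix agrees with $\alpha$ except possibly in its last letter. Its length, and whether that letter agrees, depend only on $i$ and the rank-$q$ type of $(u,v)$ in $W$.

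So the number of lengths that occur is bounded independently of $\ell$, and some two consecutive positions $j,j+1\le\ell$ are not among them. Exchanging the letters at these positions, within the cone, preserves the colors and all the $F_i$. It does not preserve adjacency, a contradiction.
\end{proof}

We close with two questions that our argument leaves open. First, can the transduction $J$ in Corollary~\ref{cor:cmso} be taken in MSO? This is true for bounded cliquewidth~\cite{Sie}, and Campbell and K\"ohler~\cite{CK} removed counting from the MSO version of Lemma~\ref{lem:names}. What is missing is a counterpart of Lemma~\ref{lem:round}. Second, our proof uses a merge sequence to choose the colors, so unlike~\cite{DGP} it does not give an efficient algorithm. Can the encoding of Theorem~\ref{thm:laminar} be computed in polynomial time from the graph alone?

\end{document}
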